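\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Otop}{\OO^{\mathrm{top}}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{K}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
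\newcommand{\MF}{\mathrm{MF}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Elliptic cohomology is unique up to homotopy\\ in exactly two ways}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

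\begin{abstract}
The moduli space of sheaves of $\E_\infty$-rings refining elliptic cohomology is known to be connected and not contractible. We determine its homotopy type, over both the compactified and the smooth moduli stack of elliptic curves. In the first case its fundamental group has order two. We deduce the homotopy types of the automorphism spaces of the $\E_\infty$-rings $\tmf$, $\Tmf$, and $\TMF$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The spectra of topological modular forms all come from the Goerss--Hopkins--Miller--Lurie sheaf $\Otop$ of $\E_\infty$-rings on the compactified moduli stack $\M$ of elliptic curves. Its sections over $\M$ and over the smooth locus $\M^\sm$ are $\Tmf$ and $\TMF$, and $\tmf$ is the connective cover of $\Tmf$. This sheaf has been built several times \cite{Beh,HL,EC2}, and a theorem of Davies \cite[Th.A]{Dav1} says that the results are equivalent. The equivalences depend on choices, so a question remains:
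\begin{center}
\emph{In how many ways do two constructions of $\Otop$ agree?}
\end{center}
All such information is recorded by one space.

\begin{mydef}\label{moduli}
Let $\U$ be the category of affine schemes \'etale over $\M$, and let $\h\Otop$ be the presheaf of homotopy commutative ring spectra underlying $\Otop$. Put
\[\Z=\Fun(\U^{\mathrm{op}},\CAlg)\underset{\Fun(\U^{\mathrm{op}},\CAlg(\h\Sp))}{\times}\{\h\Otop\}.\]
Define $\Z^\sm$ in the same way, with $\M^\sm$ in place of $\M$.
\end{mydef}

Every presheaf of $\E_\infty$-rings that defines natural elliptic cohomology theories gives a point of $\Z$, and Davies' theorem is the statement that $\Z$ and $\Z^\sm$ are connected \cite[\S1]{Dav1}. Lurie notes that $\Z^\sm$ is not contractible \cite[Rmk.7.0.2]{EC2}; an explanation by Lawson is referenced in \cite[\S1]{Dav1}. In later work, Davies proved a higher uniqueness theorem for the $q$-expansion map, and stated the expectation that the moduli space for $\Otop[\frac12]$ is $2$-connected \cite[Th.A and footnote in \S1.1]{Dav2}. We know of no computation of a higher homotopy group of $\Z$ or $\Z^\sm$.

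We compute the whole homotopy type. Write $\MF_k=H^0(\M,\omega^k)$, and for $k\geq1$ put
\[I_k=\MF_{2k+4}\oplus\MF_{2k+6},\qquad V_k=\coker\Big(\Q\otimes I_k\to\Q\otimes\prod_p(I_k)^\wedge_p\Big).\]
Define $V_k^\sm$ likewise, using $H^0(\M^\sm,\omega^k)$. These are rational vector spaces of continuum dimension. Finally, let
\[W=j\F_2[j]\,/\,\{g^2+g: g\in j\F_2[j]\},\]
an $\F_2$-vector space with basis $j,j^3,j^5,\dots$.

\begin{theoremalph}\label{tha}
There are equivalences of spaces
\[\Z\simeq\prod_p(\BO^\wedge_p)^{p-1}\times\prod_{k\geq1}K(V_k,4k),\qquad
\Z^\sm\simeq K(W,1)\times\prod_{k\geq1}K(V_k^\sm,4k).\]
\end{theoremalph}

In particular $\pi_1\Z\cong\ZZ/2$. So two points of $\Z$ are joined by exactly two homotopy classes of equivalences, whereas two points of $\Z^\sm$ are joined by infinitely many. Both ambiguities are $2$-primary, and the expectation of \cite{Dav2} holds with one degree to spare.

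\begin{theoremalph}\label{thb}
Over either $\M$ or $\M^\sm$, the moduli space for $\Otop[\frac12]$ is $3$-connected and not $4$-connected. The moduli space for the $p$-completion of $\Otop$ over $\M^\sm$ is contractible if and only if $p$ is odd.
\end{theoremalph}

The same spaces control the $\E_\infty$-rings of global sections, with no reference to sheaves or elliptic curves.

\begin{theoremalph}\label{thc}
Taking sections gives equivalences
\[\Z\simeq B\Aut_{\CAlg}(\Tmf)\simeq B\Aut_{\CAlg}(\tmf),\qquad\Z^\sm\simeq B\Aut_{\CAlg}(\TMF).\]
Thus $\tmf$ and $\Tmf$ each have exactly one nontrivial $\E_\infty$-automorphism up to homotopy, and $\pi_0\Aut_{\CAlg}(\TMF)\cong W$.
\end{theoremalph}

Several ideas below are borrowed. We follow the chromatic plan of \cite{Beh,Dav1}, and we compare $\theta$-algebra structures near the supersingular locus as in \cite[\S4]{Dav1}. Our $K(1)$-local cell structures are variants of the presentation of $L_{K(1)}\tmf$ by Hopkins and Laures \cite{Hop,Lau}. The use of $-1$ to thin out homotopy groups at odd primes appears in \cite{Dav2}. The closest computation is that of the strict units of $\TMF$ by Li and Luecke \cite{LL}, who also linearise $\theta$ and also meet Artin--Schreier cokernels and adelic vector spaces.

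Certain $K(1)$-local mapping spaces are treated as discrete in \cite[\S3]{Dav1}. In general they are not, and this is where the factors $\BO^\wedge_p$ come from; see Remark~\ref{notdiscrete}. We therefore do not assume that $\Z$ is connected, but prove it along the way.

\subsection*{Outline}
In \S\ref{reform} we split Theorems~\ref{tha} and~\ref{thb} into a $p$-complete and an arithmetic statement. In \S\ref{natural} we show how to replace maps of sheaves by maps out of a single ring. The $p$-complete statement is proved in \S\ref{padic}, by constructing a period map from the moduli space to an infinite loop space. The arithmetic statement and Theorem~\ref{thc} are proved in \S\ref{arith}. Two calculations needed in \S\ref{padic} are postponed to \S\ref{thetasection}.

\subsection*{Conventions}
From now on $\X$ is either $\M$ or $\M^\sm$, and $\U$ is its affine \'etale site. A statement about $\X$ applies to both cases, and we then omit the superscript $\sm$. We write $\OO$ for the model of $\Otop$ constructed in \cite{Beh}. Sheaves on $\U$ are evaluated on any stack \'etale over $\X$ by taking limits. The symbol $\Map$ denotes spaces of $\E_\infty$-maps, and $\Omega^\infty_aY$ is the component of $a\in\pi_0Y$. We put $G=\{\pm1\}$. When a prime $p$ is fixed, $\KU$ and $\KO$ are $p$-complete, and $\KU_*Y=\pi_*L_{K(1)}(\KU\otimes Y)$.

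\section{A reformulation}\label{reform}

Let $\PP$ be a set of primes that omits at least one prime. Replacing $\OO$ in Definition~\ref{moduli} by its sectionwise $p$-completion $\OO_p$, or by $\OO[\PP^{-1}]$, gives spaces $\Z_p$ and $\Z[\PP^{-1}]$. Define $V_k^\PP$ like $V_k$, with the product taken over $p\notin\PP$. It is again nonzero.

\begin{theorem}\label{pmain}
Over $\M$ we have $\Z_p\simeq(\BO^\wedge_p)^{p-1}$ for every prime $p$. Over $\M^\sm$, the space $\Z_p^\sm$ is contractible for odd $p$, and $\Z_2^\sm\simeq K(W,1)$.
\end{theorem}

\begin{theorem}\label{amain}
Over $\X$ there is an equivalence
\[\Z[\PP^{-1}]\simeq\prod_{p\notin\PP}\Z_p\times\prod_{k\geq1}K(V_k^\PP,4k).\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{tha} and~\ref{thb} from Theorems~\ref{pmain} and~\ref{amain}]
Take $\PP=\emptyset$ and $\PP=\{2\}$, and recall that $\BO^\wedge_p$ is $3$-connected for odd $p$.
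\end{proof}

We will study these moduli spaces through their path spaces.

\begin{mydef}
A \emph{target} is a sheaf $\FF$ of $\E_\infty$-rings on $\U$ with a map $\iota\colon\h\OO\to\h\FF$, such that the presheaves $\pi_n\FF$ are separated, torsion-free, and zero for odd $n$. For $X$ \'etale over $\X$, let $M(X,\FF)$ be the space of maps $\OO|_X\to\FF|_X$ of presheaves of $\E_\infty$-rings which agree with $\iota$ on the homotopy groups of all affine sections.
\end{mydef}

Agreement with $\iota$ is a local condition, so $M(-,\FF)$ is a sheaf of spaces. Every point $\OO'$ of $\Z[\PP^{-1}]$ or $\Z_p$ is a target. Indeed, its homotopy presheaves are the $\omega^k$, localised or completed, and these have no higher \v Cech cohomology on affines, so $\OO'$ is a sheaf. The corners of the following sectionwise fracture squares are then targets as well:
\begin{align*}
\OO'&\simeq\OO'_\Q\times_{\OO'_\A}\textstyle\prod_{p\notin\PP}\OO'_p,&\OO'_\A&=\Q\otimes\textstyle\prod_{p\notin\PP}\OO'_p,&&\text{for }\OO'\in\Z[\PP^{-1}];\\
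\OO'&\simeq\OO'_{K(1)}\times_{\OO'_\tr}\OO'_{K(2)},&\OO'_\tr&=L_{K(1)}\OO'_{K(2)},&&\text{for }\OO'\in\Z_p.
\end{align*}

\begin{lemma}\label{paths}
In $\Z[\PP^{-1}]$ or $\Z_p$, the space of paths from the base point to $\OO'$ is $M(\X,\OO')$. Moreover, $M(X,-)$ sends both fracture squares to pullback squares.
\end{lemma}

\begin{proof}
Our moduli spaces are fibres of a functor to a $1$-category, and their base points are localisations of $\OO$. So the paths are the maps $\OO\to\OO'$ that are sectionwise homotopic to $\iota$. The spectrum $\OO(U)$ is even and Landweber exact with countable homotopy groups. Hence it is a sequential colimit of finite spectra with even cells \cite[\S2.1]{HS}. The $\OO'(U)$-cohomology of these is even and torsion-free. By the Milnor sequence, a map $\OO(U)\to\OO'(U)$ is determined by its rationalisation, and so by its effect on homotopy groups. This proves the first claim.

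In either square, the homotopy groups of the pullback inject into those of the two factors, because the remaining corner is even. So agreement with $\iota$ can be tested on the factors.
\end{proof}

\section{Spaces of natural transformations}\label{natural}

We begin with a componentwise form of the argument of \cite[\S2]{Dav1}. Let $L$ be the identity functor or $L_{K(n)}$, and let $\FF$ be an $L$-local target. A map $a\colon S\to(L\OO)(X)$ of $\E_\infty$-rings gives a restriction map
\begin{equation}\label{restrict}
M(X,\FF)\to\Map(S,\FF(X)).
\end{equation}

\begin{lemma}\label{ends}
Fix $b\colon S\to\FF(X)$. Suppose that for every map $U'\to U$ of affines \'etale over $X$, the space of $S$-algebra maps $L\OO(U)\to\FF(U')$ inducing $\iota$ on $\pi_*\OO(U)$ is contractible. Then the fibre of \eqref{restrict} over $b$ is contractible.
\end{lemma}

\begin{proof}
The space of natural transformations between two functors to $S$-algebras is the limit of the spaces $\Map_S(L\OO(U),\FF(U'))$ over the twisted arrow category \cite[Pr.5.1]{GHN}. The fibre in question is the limit of the subdiagram of components inducing $\iota$.
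\end{proof}

We will use \'etale rigidity \cite[Th.7.5.0.6, Cor.7.5.4.6]{HA} in the following form. Every \'etale algebra over $\pi_0$ of an $\E_\infty$-ring $E$ is realised by an \'etale $E$-algebra $E'$, and for every $E$-algebra $C$ we have $\Map_E(E',C)\simeq\Hom_{\pi_0E}(\pi_0E',\pi_0C)$.

\begin{prop}\label{rigid}
Let $(L,D)$ be $(\mathrm{id},\MUP)$ or $(L_{K(1)},\KU)$, where $\MUP$ is periodic complex bordism, and write $D_*Y=\pi_*L(D\otimes Y)$. Suppose that $D_*S$ is even and torsion-free. Suppose also that for each affine $U$ \'etale over $X$, the map $D_0S\to D_0\OO(U)$ is \'etale in the first case, and ind-\'etale modulo $p$ in the second. Then \eqref{restrict} is an equivalence onto the union of the components of those $b$ with $D_0(b)=D_0(\iota)\circ D_0(a)$ on every $U$.
\end{prop}

\begin{proof}
Put $E=\OO(U)$, $F=\FF(U')$, and $C^n=L(D^{\otimes(n+1)}\otimes F)$. The groups $\pi_*C^n$ are even and torsion-free, and $\pi_*F\to\pi_*C^0$ is injective. In the first case this holds because $F$ is complex orientable. In the second, $\KU_0F$ is the ring of functions on the Igusa tower over $\pi_0F$, a pro-\'etale $\ZZ_p^\times$-torsor \cite[Lm.5.1, Pr.6.1]{Beh}. In both cases $F$ is $D$-nilpotent in $L$-local spectra, so $F\simeq\mathrm{Tot}\,C^\bullet$.

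A map of $\pi_*D$-algebras $D_*E\to\pi_*C^n$ is determined by its restriction to $\pi_*E$. Indeed, $\pi_*(D\otimes E)$ is rationally generated by $\pi_*D$ and $\pi_*E$, and in the second case it is $p$-adically dense in $D_*E$. In particular, \eqref{restrict} lands in the stated components.

Now fix $b$ in one of these components. Regarding $C^n$ as a $D$-algebra through its first factor, \'etale rigidity gives
\[\Map_S(LE,C^n)\simeq\Map_{L(D\otimes S)}(L(D\otimes E),C^n)\simeq\Hom_{D_0S}(D_0E,\pi_0C^n).\]
To justify this in the second case, lift the \'etale stages of $D_0E/p$ to \'etale $L(D\otimes S)$-algebras and complete them; their completed colimit is $L(D\otimes E)$. Exactly one point of this discrete space induces $\pi_*E\xrightarrow{\iota}\pi_*F\to\pi_*C^n$. There is at most one by the previous paragraph, and $D_0(\iota)$ provides one by our assumption on $b$.

These points form a levelwise contractible cosimplicial subspace. Since $\pi_*F$ injects into $\pi_*C^0$, its totalisation is the space of $S$-algebra maps $LE\to F$ inducing $\iota$. Now apply Lemma~\ref{ends}.
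\end{proof}

\begin{cor}\label{tmfrigid}
For any target $\FF$, the map $M(\X,\FF)\to\Map(\tmf,\FF(\X))$ is an equivalence onto the components that send the modular forms $c_4$ and $c_6$ to $\iota(c_4)$ and $\iota(c_6)$ in $\Q\otimes H^0(\X,\pi_*\FF)$.
\end{cor}

\begin{proof}
The ring $\MU_*\tmf$ is polynomial over the Weierstrass ring $\ZZ[a_1,\dots,a_4,a_6]$ on even classes, and the associated stack is the stack of cubic curves \cite[\S5]{Mat}. That stack contains $\M$ as an open substack, so $\MUP_0\tmf\to\MUP_0\OO(U)$ is \'etale. Apply Proposition~\ref{rigid}. By torsion-freeness, the condition on $b$ can be tested on $\Q\otimes\pi_*\tmf=\Q[c_4,c_6]$.
\end{proof}

\section{The proof of Theorem~\ref{pmain}}\label{padic}

Fix a prime $p$ and a point $\OO'$ of $\Z_p$.

\paragraph{($K(2)$-local case)}
The ring $\OO_{K(2)}(U)$ is a finite product of Lubin--Tate spectra \cite[\S4]{Beh}. By the Goerss--Hopkins--Miller theorem \cite[\S7]{GH}, \cite[Th.5.0.2]{EC2}, its space of maps to a complex periodic $K(2)$-local $\E_\infty$-ring is discrete, and is the corresponding set of maps of formal groups of height two. So exactly one map $\OO_{K(2)}(U)\to\OO'_{K(2)}(U')$ induces $\iota$. Lemma~\ref{ends} with $S=\Sph$ gives
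\begin{equation}\label{ktwo}
M(X,\OO'_{K(2)})\simeq *\qquad\text{for all }X.
\end{equation}
In particular, there is a preferred equivalence $\OO_\tr\simeq\OO'_\tr$ inducing $\iota$.

\paragraph{($K(1)$-local case)}
The ring $\pi_0C$ of a $K(1)$-local $\E_\infty$-ring carries a natural operation $\theta$ making it a $\delta$-ring, with Frobenius lift $\psi(f)=f^p+p\theta(f)$. The free such $\E_\infty$-ring $P$ on a class $x$ of degree zero has $\KU_*P=\KU_*[x,\theta x,\theta^2x,\dots]^\wedge_p$; see \cite{Hop}. For $t\geq1$, view $\pi_tC$ as a square-zero ideal in $\pi_0C^{S^t}$. The $\delta$-ring identities show that $\theta$ is additive on $\pi_tC$, and that
\begin{equation}\label{identities}
\begin{gathered}
\theta(f+\epsilon)=\theta(f)+\theta(\epsilon)-f^{p-1}\epsilon,\\
\theta(f\epsilon)=\psi(f)\theta(\epsilon),\qquad\theta(\epsilon\epsilon')=p\,\theta(\epsilon)\theta(\epsilon')
\end{gathered}
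\end{equation}
for $f\in\pi_0C$ and classes $\epsilon,\epsilon'$ of positive degree. The last identity is computed in $C^{S^t\times S^{t'}}$.

Inversion on elliptic curves defines an action map $\X\times BG\to\X$, so $U\times BG$ is \'etale over $\X$ for each $U\in\U$. Recall also that the open substack of $\M$ where $c_4c_6\neq0$ is the trivial gerbe $\Spec\ZZ[x,(1-1728x)^{-1}]\times BG$, with $x=j^{-1}$. It contains the cusp, and for $p=2$ it contains the whole ordinary locus.

\begin{mydef}
For odd $p$, a \emph{chart} is a stack $X=U\times BG$ with $U\in\U$, together with an \'etale map $x\colon U\to\Spec\ZZ[x]$. For $p=2$, the only chart is $X=\X$, with $x=j^{-1}$. In both cases the $p$-adic ordinary locus of $X$ is $\Spf R\times BG$, where $R$ is the completion of an \'etale $\ZZ_p[x]$-algebra $R^\flat$.
\end{mydef}

For $p=2$, the ring $R$ is $\ZZ[x]^\wedge_2$ or $\ZZ[x^{\pm1}]^\wedge_2$, according as $\X$ is $\M$ or $\M^\sm$. The next lemma is proved in \S\ref{thetasection}, using only \eqref{ktwo} and \eqref{identities} from this section.

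\begin{lemma}\label{theta}
Let $X$ be a chart and let $\FF$ be $\OO'_{K(1)}$ or $\OO'_\tr$. Put $C=\FF(X)$ and $R_C=H^0(X,\pi_0\FF)$.
\begin{enumerate}
\item We have $\pi_0C=R_C$. For odd $p$, we have $\pi_tC=H^0(X,\pi_t\FF)$, and this vanishes unless $4\mid t$. For $p=2$, we have $\pi_tC\cong R_C\otimes_{\ZZ_2}\pi_t\KO$, on generators which include $\eta$ and $\eta^2$ and are preserved by $\OO'_{K(1)}\to\OO'_\tr\simeq\OO_\tr$. Moreover, $R_C=\ZZ(\!(j)\!)^\wedge_2$ when $p=2$ and $\FF=\OO'_\tr$.
\item The map $\iota\colon R=\pi_0\OO_{K(1)}(X)\to\pi_0C$ commutes with $\theta$.
\item We have $\theta(\pi_tC)\subseteq p\,\pi_tC$ for $t\geq2$. If $p=2$, then $\theta(f\eta)=f^2\eta$ for $f\in R_C$.
\item Let $h=\theta(x)\in R$ and $u=x^{p-1}+dh/dx$. In $R/p$, the element $u$ generates the $(p-1)$st power of the ideal of the cusps.
\end{enumerate}
\end{lemma}

Fix a chart. Let $P_R$ be the $K(1)$-localisation of the \'etale $P$-algebra obtained from $\ZZ_p[x]\to R^\flat$. There is a ring map $R\to\pi_0P_R$, so we may consider
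\[y=\theta(x)-h\in\pi_0P_R.\]
Let $S$ be the $K(1)$-local pushout of the maps $P_R\leftarrow P\to\Sph_{K(1)}$ classifying $y$ and $0$.

\begin{claim}\label{khomology}
The ring $\KU_*S$ is even, and $R\to\KU_0S$ is an isomorphism.
\end{claim}

\begin{proof}
We have $\KU_0P_R=R[\theta x,\theta^2x,\dots]^\wedge_p$. Put $R_n=R[\theta x,\dots,\theta^nx]^\wedge_p$. Since $\psi(x)\in R_1$, \'etaleness gives $\psi(R)\subseteq R_1$, and hence $\theta(R_n)\subseteq R_{n+1}$. By induction and the addition formula, $\theta^ny\in\theta^{n+1}x+R_n$. So $\KU_0P_R=R[y,\theta y,\dots]^\wedge_p$. This is the completion of a free module over $\KU_0P$, acting through $y$, and the K\"unneth formula gives the claim.
\end{proof}

The element $y$ vanishes in $\pi_0\OO_{K(1)}(X)=R$, so we may fix a map $a\colon S\to\OO_{K(1)}(X)$ which is the identity on $R$. Write $\Map(S,C)_\iota$ for the union of the components inducing $\iota$ on $R$.

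\begin{prop}\label{cells}
Let $\FF$ be as in Lemma~\ref{theta}, let $X'$ be $X$ or its smooth locus, and put $C=\FF(X')$. Then $M(X',\FF)\simeq\Map(S,C)_\iota$, and there is a fibre sequence, natural in $(C,\iota)$,
\[\Map(S,C)_\iota\longrightarrow\Omega^\infty_xC\xrightarrow{\ \lambda\ }\Omega^\infty_0C.\]
The first map is evaluation at $x$. On $\pi_t$ for $t\geq1$, the map $\lambda$ induces
\[\Lambda_t(\epsilon)=\theta(\epsilon)-u\epsilon.\]
\end{prop}

\begin{proof}
For affine $U$ \'etale over $X'$, the ring $\KU_0\OO(U)/p$ is ind-\'etale over the ordinary locus of $U_{\F_p}$, and so over $\KU_0S/p=R/p$. Also $\pi_0C$ injects into the product of the rings $\KU_0\FF(U)$. The first equivalence therefore follows from Proposition~\ref{rigid}.

By \'etale rigidity, evaluation at $x$ identifies $\Map(P_R,C)_\iota$ with $\Omega^\infty_xC$. Let $\lambda$ be evaluation at $y$. It lands in the zero component by Lemma~\ref{theta}(2), and its fibre is $\Map(S,C)_\iota$ by the definition of $S$. A class $\epsilon\in\pi_tC$ corresponds to a map $P_R\to C^{S^t}$ with $x\mapsto x+\epsilon$. By \'etaleness, this map sends $h$ to $h+(dh/dx)\epsilon$. By \eqref{identities}, it sends $y$ to $\theta(\epsilon)-x^{p-1}\epsilon-(dh/dx)\epsilon$.
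\end{proof}

\paragraph{(The smooth locus at odd primes)}
Let $p$ be odd and let $X=U\times BG$ be a chart without cusps. By Lemma~\ref{theta}, $u$ is a unit, and $\Lambda_t\equiv-u$ modulo $p$ whenever $\pi_tC\neq0$. The groups $\pi_tC$ are complete and torsion-free, so each $\Lambda_t$ is bijective. Hence $M(X,\OO'_{K(1)})$ and $M(X,\OO'_\tr)$ are contractible. By \eqref{ktwo} and Lemma~\ref{paths}, so is $M(X,\OO')$.

The affines admitting an \'etale map to the affine line form a covering sieve of $\M^\sm$. So the sheaf $U\mapsto M(U\times BG,\OO')$ on $\M^\sm$ is terminal. An open substack $Y$ of $\M^\sm$ is a retract of $Y\times BG$ over $\M^\sm$, via the action map. We conclude that
\begin{equation}\label{smooth}
M(Y,\OO')\simeq *\qquad\text{for $p$ odd and $Y\subseteq\M^\sm$ open.}
\end{equation}
Taking $Y=\M^\sm$ shows that $\Z_p^\sm$ is contractible for odd $p$.

\paragraph{(Transchromatic compatibility and the cusp)}
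Two situations remain, and we treat them together.
\begin{enumerate}
\item[(I)] The prime is $2$. Put $X=\X$, $A'=\OO'_{K(1)}(X)$, and $B'=\OO'_\tr(X)$.
\item[(II)] The prime is odd and $\X=\M$. Choose $s\in\ZZ[x]$ with $s(0)=1$ which is divisible by $1-1728x$ and vanishes modulo $p$ at the inverse of each nonzero supersingular $j$-invariant. Let $X=\Spec\ZZ[x,s^{-1}]\times BG$. This is a chart and an open neighbourhood of the cusp in $\M$, on which $\OO'=\OO'_{K(1)}$. Put $A'=\OO'(X)$ and $B'=\OO'(X^\sm)$.
\end{enumerate}
Write $A$ and $B$ for these rings when $\OO'=\OO_p$, and $\sigma$ for the composite $S\to A\to B$. By \eqref{ktwo} in case (I) and \eqref{smooth} in case (II), there is a contractible space of choices giving an identification $B'\simeq B$. We may therefore make this identification in families over $\Z_p$. Use the chromatic square in case (I), and the cover $\M=X\cup\M^\sm$ in case (II). In both cases we obtain
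\begin{equation}\label{fibre}
M(\X,\OO')\simeq\mathrm{fib}_\sigma\big(\Map(S,A')_\iota\to\Map(S,B)_\iota\big).
\end{equation}

In case (II) we have $\pi_*A'=R[w^{\pm1}]$ and $\pi_*B=R[x^{-1}]^\wedge_p[w^{\pm1}]$, where $w=c_6/c_4$ has degree $4$. Together with Lemma~\ref{theta}(1), this shows in both cases that $\pi_*A'\to\pi_*B$ is injective, with image independent of $\OO'$. The group $Q=R_B/R$ is complete and torsion-free. The following lemma is also proved in \S\ref{thetasection}.

\begin{lemma}\label{kappa}
There is a map of spectra $\kappa\colon\KO\to A$ extending the unit, such that the induced map $R\otimes_{\ZZ_p}\pi_*\KO\to\pi_*A$ is bijective.
\end{lemma}

It follows that $\pi_tB/\pi_tA'\cong Q\otimes_{\ZZ_p}\pi_t\KO$. Write $\bar\Lambda_t$ for the endomorphism of this group induced by $\Lambda_t$. If $\X=\M$, the elements of $Q$ are series $\sum_{n\geq1}b_nx^{-n}$ with $b_n\in\ZZ_p$, which are arbitrary in case (I) and satisfy $b_n\to0$ in case (II). Let $\pr\colon Q\to\ZZ_p^{p-1}$ record $b_1,\dots,b_{p-1}$.

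\begin{claim}\label{kernel}
Each $\bar\Lambda_t$ with $t\geq1$ is surjective. If $\X=\M$, then $\pr$ maps $\ker\bar\Lambda_t$ isomorphically onto $(\pi_t\KO)^{p-1}$. If $\X=\M^\sm$ and $p=2$, then $\ker\bar\Lambda_1\cong W$, and $\ker\bar\Lambda_t=0$ for $t\geq2$.
\end{claim}

\begin{proof}
Let $t\geq2$. The groups in question are either complete and torsion-free or killed by $p$, so bijectivity can be tested modulo $p$. Modulo $p$, the map $\bar\Lambda_t$ is multiplication by $-u$, and $u$ is $x^{p-1}$ times a unit of $R/p$. If $\X=\M^\sm$, this is bijective. If $\X=\M$, it is surjective on $Q/p$, with kernel spanned by $x^{-1},\dots,x^{-(p-1)}$. Hence $(\bar\Lambda_t,\pr)$ is bijective, as required.

For $t=1$ we may assume $p=2$. By Lemma~\ref{theta}(4) and the smooth case being a restriction of the compact one, $u\equiv x$ modulo $2$, since $\F_2[x]$ has no nontrivial units. Thus
\[\bar\Lambda_1(f)=f^2+xf\qquad\text{on }Q/2.\]
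If $\X=\M$, then $Q/2=\F_2(\!(j)\!)/\F_2[j^{-1}]\cong j\F_2[\![j]\!]$. For $n\geq2$ we have $\bar\Lambda_1(j^n)=j^{n-1}+j^{2n}$, so $\bar\Lambda_1$ maps $\ker\pr=j^2\F_2[\![j]\!]$ bijectively onto $j\F_2[\![j]\!]$. Again $(\bar\Lambda_1,\pr)$ is bijective.

If $\X=\M^\sm$, then $Q/2=\F_2(\!(j)\!)/\F_2[j^{\pm1}]\cong j\F_2[\![j]\!]/j\F_2[j]$. Here $x$ acts invertibly, and $\bar\Lambda_1(xg)=x^2(g^2+g)$. The map $g\mapsto g^2+g$ is bijective on $j\F_2[\![j]\!]$, and has cokernel $W$ on $j\F_2[j]$. By the snake lemma, it is surjective on the quotient with kernel $W$.
\end{proof}

Let $T'$ be the fibre of $\Omega^\infty_xA'\to\Omega^\infty_xB$ over $\sigma(x)$, and let $T'_0$ be the fibre of $\Omega_0^\infty A'\to\Omega_0^\infty B$ over $0$. Both are nonempty. Interchanging fibres in \eqref{fibre} and Proposition~\ref{cells} gives a fibre sequence
\begin{equation}\label{key}
M(\X,\OO')\longrightarrow T'\longrightarrow T_0'.
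\end{equation}
For $t\geq1$, both $\pi_{t-1}T'$ and $\pi_{t-1}T_0'$ are identified with $\pi_tB/\pi_tA'$, and the second map induces $\bar\Lambda_t$. For $t=1$ this holds up to a translation. As $\bar\Lambda_1$ is surjective, $M(\X,\OO')$ is nonempty. Hence $\Z_p$ is connected.

\paragraph{(The period map)}
Lift a basis of $Q/p$ to $R_B$. Multiplying $\kappa$ by these lifts gives a map $N\to B$ from a completed sum of copies of $\KO$, with $\pi_tN=Q\otimes_{\ZZ_p}\pi_t\KO$. For every $\OO'$, the composite $N\to B\to B/A'$ is an equivalence, as one sees on homotopy groups. Neither $N\to B$ nor the point $\sigma(x)$ depends on $\OO'$. Sending $\OO'$ to the image of $\sigma(x)$ in $\Omega^\infty(B/A')\simeq\Omega^\infty N$ therefore defines a map
\[\Pi\colon\Z_p\longrightarrow\Omega^\infty N.\]

The space $T'$ of lifts of $\sigma(x)$ to $\Omega^\infty A'$ is the space of paths from $0$ to $\Pi(\OO')$. At the base point, $a(x)$ is such a lift, and this makes $\Pi$ a pointed map. The first map of \eqref{key} transports this lift along a path in $\Z_p$. So when $\OO'=\OO_p$, that map is $\Omega\Pi$. By the long exact sequence of \eqref{key} and the surjectivity of all $\bar\Lambda_t$, the homomorphism $\pi_t\Pi$ is injective with image $\ker\bar\Lambda_t$ for every $t\geq1$.

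If $\X=\M^\sm$ and $p=2$, Claim~\ref{kernel} now gives $\Z_2^\sm\simeq K(W,1)$. If $\X=\M$, the homomorphism $\pr$ defines a map of spectra $N\to\KO^{p-1}$, and by the same claim the composite
\[\Z_p\xrightarrow{\ \Pi\ }\Omega_0^\infty N\longrightarrow\Omega^\infty_0\KO^{p-1}=(\BO^\wedge_p)^{p-1}\]
is an equivalence. This proves Theorem~\ref{pmain}. \qed

\begin{remark}\label{notdiscrete}
In case (II), the space $M(X,\OO_{K(1)})\simeq\Omega\Z_p$ has $\pi_3\cong\ZZ_p^{p-1}$. It is a limit of unions of components of the spaces $\Map(\OO_{K(1)}(U),\OO_{K(1)}(U'))$, so these cannot all be discrete.
\end{remark}

\begin{remark}
The generator of $\pi_1\Z_2$ corresponds to the solution $f=j+j^3+j^7+\cdots$ of $f^2+xf=1$. Then $g=jf$ satisfies $g^2+g=j^2$. So the restriction of this generator to $\M^\sm$ is the nonzero class $[j^2]=[j]\in W$, and this is the only nonzero class that extends over the cusp.
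\end{remark}

\section{The proofs of Theorems~\ref{amain} and~\ref{thc}}\label{arith}

Fix a point $\OO'$ of $\Z[\PP^{-1}]$. Products over primes are taken over $p\notin\PP$, and $\MF_k$ now denotes $H^0(\X,\omega^k)$.

\paragraph{($K(0)$-local case)}
The group $H^s(\X,\omega^k)$ has finite exponent if $s\geq2$, or if $s=1$ and $k\geq0$. It is computed by the \v Cech complex of an affine cover, whose terms are torsion-free. Completing and rationalising this complex shows that the descent spectral sequences for $\OO'_\Q$ and $\OO'_\A$ collapse. In nonnegative degrees the homotopy groups of global sections are even, with
\[\pi_{2k}\OO'_\Q(\X)=\Q\otimes\MF_k,\qquad\pi_{2k}\OO'_\A(\X)=\Q\otimes\prod_p(\MF_k)^\wedge_p.\]
The rational $\E_\infty$-ring $\Q\otimes\tmf$ is free on $c_4$ and $c_6$. For $\FF=\OO'_\Q$ or $\OO'_\A$, Corollary~\ref{tmfrigid} therefore gives
\begin{equation}\label{rational}
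M(\X,\FF)\simeq\Omega^\infty_{c_4}\Sigma^{-8}\FF(\X)\times\Omega^\infty_{c_6}\Sigma^{-12}\FF(\X).
\end{equation}
Call these two spaces $M_\Q$ and $M_\A$. They are connected. Modular forms of odd weight vanish, so their homotopy groups lie in degrees $4k$ with $k\geq1$. The map $\pi_{4k}M_\Q\to\pi_{4k}M_\A$ is injective with cokernel $V_k^\PP$.

\paragraph{(Arithmetic compatibility)}
By Lemma~\ref{paths},
\[M(\X,\OO')\simeq M_\Q\times_{M_\A}\prod_pM(\X,\OO'_p).\]
The factors are nonempty by Theorem~\ref{pmain}, and $M_\A$ is connected. So $M(\X,\OO')$ is nonempty, and $Z=\Z[\PP^{-1}]$ is connected.

Now let $\OO'$ be the base point and put $Y=\prod_p\Z_p$, so that $\Omega Z\simeq M_\Q\times_{M_\A}\Omega Y$. By Theorem~\ref{pmain}, the group $\pi_{4k}\Omega Y$ is killed by $2$. Hence $\Omega Y\to M_\A$ is zero on all homotopy groups. The Mayer--Vietoris sequence shows that $\pi_nZ\to\pi_nY$ is bijective if $4\nmid n$, and gives exact sequences
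\begin{equation}\label{ses}
0\to V_k^\PP\to\pi_{4k}Z\to\pi_{4k}Y\to0\qquad(k\geq1).
\end{equation}

\begin{claim}\label{hurewicz}
The Hurewicz map $V_k^\PP\to H_{4k}(Z;\Q)$ is injective.
\end{claim}

\begin{proof}
First, $\pi=\pi_1Z$ acts trivially on $V_k^\PP$. Indeed, a class in $\pi_{4k}M_\A$ is a map $\OO\to(\OO_\A)^{S^{4k}}$, and so defines a derivation $\pi_*\OO\to\pi_{*+4k}\OO_\A$. By \eqref{rational}, this derivation determines the class. An element of $\pi$ acts on the Mayer--Vietoris sequence by conjugation with an automorphism which is the identity on homotopy presheaves. It therefore fixes the derivation.

The universal cover $\widetilde Z$ has rational homotopy only in even degrees. Its rational $k$-invariants then lie in odd cohomology groups of products of even Eilenberg--Mac Lane spaces, so they vanish. Hence $\Q\otimes\pi_{4k}Z$ injects into $H_{4k}(\widetilde Z;\Q)$, and $V_k^\PP$ injects into the $\pi$-invariants. The group $\pi$ is an $\F_2$-vector space, and so is locally finite. It follows that $H_{4k}(Z;\Q)$ is the group of coinvariants of $H_{4k}(\widetilde Z;\Q)$. By averaging over finite subgroups, the invariants inject into it.
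\end{proof}

Choose a retraction of the injection in Claim~\ref{hurewicz}. It is a class in $H^{4k}(Z;V_k^\PP)$, and so a map $Z\to K(V_k^\PP,4k)$ that splits \eqref{ses}. The resulting map $Z\to Y\times\prod_kK(V_k^\PP,4k)$ is bijective on homotopy groups. This proves Theorem~\ref{amain}. \qed

\paragraph{(Global sections)}
We now prove Theorem~\ref{thc}. Let $T$ be $\tmf$ or $\Tmf$ if $\X=\M$, and $\TMF$ if $\X=\M^\sm$. As $\Z$ is connected, it suffices to show that the first map in
\[\Omega\Z=M(\X,\OO)\longrightarrow\Aut(T)\longrightarrow\Map(\tmf,\OO(\X))\]
is an equivalence. The second map is an inclusion of components. For $T=\tmf$, this is the universal property of the connective cover. In the other cases it holds because $T$ is an idempotent $\tmf$-algebra: $\TMF=\tmf[\Delta^{-24}]$, and $\Tmf$ is the pullback of $\tmf[c_4^{-1}]$ and $\TMF$ over $\TMF[c_4^{-1}]$. By Corollary~\ref{tmfrigid}, it remains to show that every automorphism $g$ of $T$ fixes $c_4$ and $c_6$ rationally. Passing to connective covers reduces the case of $\Tmf$ to that of $\tmf$.

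We first show that $g(c_4)=\pm c_4$ and $g(c_6)=\pm c_6$. For $\tmf$, this holds because $\pi_8$ and $\pi_{12}$ are finitely generated of rank one. For $\TMF$, the rational homotopy groups in degrees $8$, $12$, and $24$ are free over $\Q[j]$ on $c_4$, $c_6$, and $\Delta$. So $g$ multiplies these by constants $\alpha,\beta,\gamma\in\Q^\times$, and the relation $c_4^3-c_6^2=1728\Delta$ gives $\alpha^3=\beta^2=\gamma$. Since $\Delta^{24}$ is a unit of $\pi_*\TMF$ and homotopy classes give integral modular forms, $\gamma^{24}=1$. Thus $\alpha,\beta\in\{\pm1\}$.

To determine the signs, consider the torsion-free ring $\MU_*T$, which is $\MU_*\tmf$ or $\MU_*\tmf[\Delta^{-1}]$. The automorphism $g$ fixes the image $v_1$ of a generator of $\pi_2\MU$, and $v_1\equiv a_1$ modulo $2$. The Weierstrass formulas give
\[c_4\equiv v_1^4,\qquad c_6\equiv-v_1^6\pmod4.\]
A minus sign in $g(c_4)$ or $g(c_6)$ would force $a_1^4$ or $a_1^6$ to vanish modulo $2$, which is false. This proves Theorem~\ref{thc}. \qed

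\section{Calculations with $\theta$-algebra structures}\label{thetasection}

It remains to prove Lemmas~\ref{theta} and~\ref{kappa}. Both use a standard cell structure. Let $J$ be $\KO$ if $p=2$, and the $p$-complete periodic Adams summand if $p$ is odd.

\begin{lemma}\label{extend}
If $Y$ is a $K(1)$-local spectrum with $\pi_{m-1}Y=0$, then every class in $\pi_mY$ extends to a map $\Sigma^mJ\to Y$.
\end{lemma}

\begin{proof}
The $K(1)$-local sphere is the fibre of $\psi^{1+p}-1\colon J\to J$. Let $J_n$ be the fibre of $(\psi^{1+p}-1)^n$. Each cofibre $J_{n+1}/J_n$ is a $K(1)$-local sphere. The $K(1)$-local colimit of the $J_n$ is $J$, because $\psi^{1+p}-1$ is nilpotent on each group $\pi_i(J/p)$. The successive obstructions to extending therefore lie in $\pi_{m-1}Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{theta}]
\emph{Part 1.} For odd $p$, we have $C=\FF(U)^{hG}$, the order of $G$ is invertible, and $-1$ acts on $\pi_{2k}$ by $(-1)^k$. This gives the claim.

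Let $p=2$. The ordinary locus is $\Spf R\times BG$, and $\omega$ is generated on $\Spf R$ by a section $v$ which $-1$ negates. For $\FF=\OO'_{K(1)}$, the descent spectral sequence thus has
\[E_2=H^*(G;R_C[v^{\pm1}])=R_C[v^{\pm2},\eta]/(2\eta).\]
The same holds for $\FF=\OO'_\tr$, with $R_C=\ZZ(\!(j)\!)^\wedge_2$. To see this, note that $\FF$ vanishes away from the supersingular point $j=0$. Its cohomology can therefore be computed on the Galois cover of level three, which is finite over the $j$-line. There $\pi_{2k}\FF$ is the completed base change of $\omega^k$ along $\ZZ[j]\to R_C$.

Even differentials vanish for degree reasons. For $\OO_{K(1)}$ on $\M$ we have $d_3(x)=0$ and $d_3(v^2)=\eta^3$; this is the familiar calculation $\pi_*L_{K(1)}\tmf\cong(\pi_*\KO)[j^{-1}]^\wedge_2$ of \cite{Hop} and \cite[Cor.3]{Lau}. The same formulas then hold for $\OO_\tr\simeq\OO'_\tr$. They also hold for $\OO'_{K(1)}$, whose $E_3$-page injects into that of $\OO'_\tr$.

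On $R_C$, the differential $d_3$ is a derivation with values in an $\F_2$-vector space. In every case $R_C/2$ is generated by $x$ and squares, so $d_3(R_C)=0$. Hence $E_4$ is $R_C$ tensored with the $E_4$-page for $\KO$. This is concentrated in filtrations at most $2$, so the spectral sequence collapses. Each stem lies in a single filtration, and the generators are
\begin{equation}\label{generators}
v^{4k},\qquad\eta v^{4k},\qquad\eta^2v^{4k},\qquad2v^{4k+2}\qquad(k\in\ZZ).
\end{equation}

\medskip\noindent\emph{Part 2.} Use $\iota$ to identify the torsion-free presheaves $\pi_0\OO_{K(1)}$ and $\pi_0\OO'_{K(1)}$. We obtain two natural Frobenius lifts $\psi$ and $\psi'$ on this presheaf, and it suffices to show that they agree.

The ring $R^{\mathrm{ord}}=H^0(\X,\pi_0\OO_{K(1)})$ is the completed ring of functions on the ordinary locus of the $j$-line. This locus is affine, and is integral modulo $p$. Since supersingular points exist, taking Laurent expansions at them gives an injection
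\[R^{\mathrm{ord}}\to H^0(\X,\pi_0\OO_\tr).\]
The two Frobenius lifts agree on the right by \eqref{ktwo}, so they agree on $R^{\mathrm{ord}}$. If $c_4c_6$ is invertible on $U$, then $\pi_0\OO_{K(1)}(U)$ is a completed \'etale $R^{\mathrm{ord}}$-algebra. A Frobenius lift extends uniquely to such an algebra, so $\psi=\psi'$ on $U$. For general $U$, the locus $c_4c_6\neq0$ is dense in the smooth curve $U_{\F_p}$, and so restriction to it is injective on $\pi_0\OO_{K(1)}$. Hence $\psi=\psi'$ everywhere.

\medskip\noindent\emph{Part 3.} On an affine where $\omega$ is trivial, every class in $\pi_{4k}\FF$ with $k\geq1$ is a product of two classes of positive degree. By \eqref{identities} and torsion-freeness, $\theta$ maps $H=H^0(X,\pi_{4k}\FF)$ into $pH$. By part 1 and \eqref{generators}, $\pi_{4k}C$ is $H$ or $2H$, and $\theta$ is additive. This proves the claim in degree $4k$. The only other nonzero groups in degrees $t\geq2$ occur for $p=2$, and consist of products $\eta\epsilon$ with $\epsilon$ of positive degree. For these, $\theta(\eta\epsilon)=2\theta(\eta)\theta(\epsilon)=0$.

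For the last formula, \eqref{identities} reduces us to showing $\theta(\eta)=\eta$. We first check this in $\KO$. The ring $\KO^0(\mathbf{RP}^\infty)$ injects into the torsion-free ring $\KU^0(\mathbf{RP}^\infty)$, where $\psi$ is the second Adams operation. So the tautological line bundle $\ell$ has $\theta(\ell)=0$. On the circle $\ell=1+\eta$, and thus $0=\theta(1+\eta)=\theta(\eta)-\eta$. In other words, the class $\theta(\eta)-\eta\in\pi_1\Sph_{K(1)}$ dies in $\KO$. The unit of $C$ factors through $\KO$ by Lemma~\ref{extend}, so this class dies in $C$ too.

\medskip\noindent\emph{Part 4.} Let $\widetilde R$ be the ring of functions on the Igusa tower over $\Spf R$. Modulo $p$, it is ind-\'etale and faithfully flat over $R$. By the construction of $\OO$, the operation $\psi$ on $R\subseteq\widetilde R$ is induced by the Frobenius of Katz's ring of $p$-adic modular functions. On $q$-expansions this is $f(q)\mapsto f(q^p)$ \cite[\S\S5--7]{Beh}.

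The Kodaira--Spencer isomorphism $\omega^2\cong\Omega^1(\log\mathrm{cusps})$ and the canonical trivialisation of $\omega$ on the Igusa tower give a generator $\partial$ of the logarithmic tangent bundle. It acts on $q$-expansions as $q\,d/dq$ \cite[Ch.V]{Kat}. Hence $\partial\psi=p\,\psi\partial$ on Katz's ring, and by \'etaleness also on $\widetilde R$. As $x$ is an \'etale coordinate, $\partial x$ generates the ideal of the cusps in $\widetilde R$. Since $d\psi(x)/dx=pu$, we find
\[pu\,\partial x=\partial\psi(x)=p\,\psi(\partial x).\]
Dividing by $p$ gives $u\,\partial x\equiv(\partial x)^p$ modulo $p$. The element $\partial x$ is a nonzerodivisor modulo $p$, so $u\equiv(\partial x)^{p-1}$. We conclude by faithful flatness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kappa}]
For $p=2$, let $\kappa$ be an extension of the unit given by Lemma~\ref{extend}. For odd $p$, we have $\KO\simeq\bigoplus_{0\leq i<(p-1)/2}\Sigma^{4i}J$, and we let $\kappa$ extend the classes $w^i$. Multiplying $\kappa$ by lifts of a basis of $R/p$ gives a map to $A$ from a completed sum of copies of $\KO$. On homotopy groups this is the map in the statement, so we must show that its cofibre $Y$ is zero.

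By construction, the map is bijective on $\pi_t$ for $-3\leq t\leq\max(2,2p-3)$. So $\pi_tY=0$ for $-2\leq t\leq\max(2,2p-3)$. Let $T=\Sph/p$ for odd $p$, and $T=\Sph/2\otimes\Sph/\eta$ for $p=2$. Then $\pi_t(Y\otimes T)$ vanishes for $0\leq t\leq2p-3$ in the first case, and for $t=1,2$ in the second. The complex $T$ has a $v_1$-self-map of degree $2p-2$ \cite{Ada,DM}, which acts invertibly on $Y\otimes T$ because $Y$ is $K(1)$-local. Hence $Y\otimes T=0$. Since $T$ has type one, $Y=0$.
\end{proof}

\end{document}
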